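# Cartographic Homeomorphisms of Faithful Almost-Toric Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which faithful almost-toric systems admit cartographic homeomorphisms, answering a question of Hohloch, Sabatini, Sepe and Symington. Part I classifies compact planar surfaces glued from polygons with rational slopes, up to piecewise $\mathbb Z$-affine homeomorphism. Part II shows that a faithful almost-toric system has a piecewise $\mathbb Z$-affine cartographic homeomorphism if and only if no simple closed curve in its base separates two regions of infinite volume. No circle action is assumed. If the base is simply connected, the image can be chosen locally convex, and if it is a closed disc, the image can be chosen to be a Delzant polygon.

*Key words:* integrable systems; almost-toric systems; integral affine geometry; cartographic homeomorphisms; scissors congruence

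## 1 Introduction

Much of the classification theory of integrable systems rests on drawing the base of a system in the plane in action coordinates. For a compact toric system the drawing is the moment polygon, a complete invariant by Delzant [2]. Focus-focus fibers create monodromy, so in their presence the base has to be cut. This paper studies when the cut base can still be drawn without gaps or overlaps.

An integrable system $(M,\omega,\Phi)$ is *faithful* if $\Phi$ has connected fibers and is proper onto its image $B=\Phi(M)$. A faithful system is *almost-toric* if $\dim M=4$ and its singular orbits are non-degenerate without hyperbolic blocks. Action coordinates give a $\mathbb Z$-affine structure on the set $B_{\rm wt}$ of regular and elliptic values. A *cartographic pair* $(f,S)$ consists of a topological embedding $f\colon B\to\mathbb R^n$, the *cartographic homeomorphism*, and an open dense set $S\subset B_{\rm wt}$ on which $f$ is $\mathbb Z$-affine.

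Vũ Ngọc [21] constructed such maps for semitoric systems, and their images enter the classification of Pelayo and Vũ Ngọc [14]. The construction was extended to proper semitoric systems by Pelayo, Ratiu and Vũ Ngọc [12], and to semitoric systems with multiply pinched fibers by Palmer, Pelayo and Tang [11]. Hohloch, Sabatini, Sepe and Symington [6, Section 5.1] obtained cartographic homeomorphisms with locally convex image for faithful almost-toric systems $\Phi=(J,H)$ under five further hypotheses, labeled (F3)–(F7) there:

- $J$ generates an effective circle action;
- its fibers are connected;
- its critical values do not accumulate in $J(M)$;
- each of its fibers contains finitely many isolated fixed points;
- all focus-focus values have multiplicity one.

All these constructions cut along level sets of $J$. In [6, Section 3.3] it is asked when a general faithful almost-toric system has a cartographic homeomorphism.

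We call a cartographic homeomorphism *polygonal* if it is $\mathbb Z$-affine on the pieces of a locally finite decomposition of $B$ into polygons with rational slopes (Definition 4.4). The maps just mentioned are of this kind. The only obstruction to their existence turns out to be the failure of the following condition.

**(V)** *For every simple closed curve $\gamma\subset\operatorname{Int}B$, at least one of the two components of $M\smallsetminus\Phi^{-1}(\gamma)$ has finite volume.*

We prove the following.

- **(A)** A faithful almost-toric system has a polygonal cartographic homeomorphism if and only if it satisfies (V) (Theorem 6.1).
- **(B)** The systems for which the image can be chosen locally convex are characterized (Theorem 6.2). They include all those with $B$ simply connected (Corollary 6.3).
- **(C)** If $M$ is compact, the images of polygonal cartographic homeomorphisms are exactly the polygonal regions with the same boundary lengths and the same *tensor area* in $\operatorname{Sym}^2_{\mathbb Q}\mathbb R$ as $B$ (Theorem 5.1). If $B$ is a disc, one of them is a Delzant polygon (Theorem 5.3).
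- **(D)** If nothing is required of the cut locus $B\smallsetminus S$, every faithful integrable system, in any dimension, has a cartographic pair (Proposition 4.1).

The base of a faithful semitoric system is contractible [6, Section 4.2]. Results (A) and (B) therefore contain the existence and local convexity statements of [6], and replace (F3)–(F7) by necessary and sufficient conditions. The cuts we obtain form a locally finite graph. When a circle action is present, the vertical cuts of [6] are more economical, and we do not reprove their description.

Result (C) extends the existence of a convex polygonal image [21] to compact systems without symmetry. Result (D) answers the question of [6] as literally posed. Its proof is soft, and it explains why the regularity demanded in (A) is needed for the image to carry information.

Several works treat almost-toric bases without a circle action. The base diagrams of Symington [18] and Leung and Symington [9] are affine immersions of a cut base, which in general neither close up along the cuts nor are injective. Polygonal cartographic homeomorphisms are essentially global *nodal charts* in the sense of Schmitz [16, Definition 2.6], who notes that such charts need not exist. Ratiu, Wacheux and Zung [15] study the intrinsic convexity of the base, Tang [19] classifies compact almost-toric systems with the base as one of the invariants, and Si [17] gives criteria for connectedness of the fibers.

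Our main tool is Theorem 3.3, a piecewise $\mathbb Z$-affine analog of Moser's theorem on volume forms [10]. For polygons with rational vertices the tensor area reduces to the area. That case belongs to the piecewise $\mathrm{SL}_2\mathbb Z$ geometry of Greenberg [4], and no novelty is claimed for it. Biadditive refinements of area go back to Dehn [1] (cf. also Kenyon and Smillie [7], Kiss and Laczkovich [8]). The exhaustion argument of Section 6 is modeled on Greene and Shiohama [5].

**Structure of the paper.** Part I involves no symplectic geometry. Section 2 introduces polygonal surfaces and Section 3 classifies the compact planar ones. In Part II, Section 4 proves (D) and makes $B$ into a polygonal surface, Section 5 proves (C), and Section 6 proves (A) and (B).

### Notation and conventions

- Phase spaces are connected, $S^1=\mathbb R/2\pi\mathbb Z$, and $\mathrm{AGL}(2;\mathbb Z)=\mathrm{GL}(2;\mathbb Z)\ltimes\mathbb R^2$.
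- Surfaces are Hausdorff, second countable and oriented, and may have boundary. The boundary is oriented so that the surface lies on its left. A surface is *planar* if it embeds topologically in $\mathbb R^2$. Discs are closed.
- A segment $[p,p+tu]$ with $p\in\mathbb R^2$, $t>0$ and $u\in\mathbb Z^2$ primitive is called *rational*, and its *length* is $t$. Length always has this meaning. Endpoints need not be rational.
- A subset of $\mathbb R^2$ is *locally convex* if each of its points has a convex relative neighborhood.

# Part I. Polygonal surfaces

## 2 Basic properties of polygonal surfaces

This section defines polygonal surfaces, shows that their boundary circles can be rotated, and introduces the tensor area.

### 2.1 Definition, cutting and gluing

A *tile* is a compact convex polygon in $\mathbb R^2$ with non-empty interior and rational edges.

**Definition 2.1.** A *polygonal surface* is a surface $X$ with a *tiling*, that is, a locally finite family of embeddings $\tau_i\colon P_i\to X$ of tiles whose images cover $X$. For $i\ne j$, the set $\tau_i^{-1}(\tau_j(P_j))$ must be a finite union of points and segments of $\partial P_i$, and $\tau_j^{-1}\tau_i$ must be affine and length-preserving on each segment.

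A topological embedding $X\to Y$ is *polygonal* if each tile of $X$ can be subdivided into finitely many tiles, each mapped into a tile of $Y$ by an element of $\mathrm{AGL}(2;\mathbb Z)$. An *isomorphism* is an orientation-preserving polygonal homeomorphism.

Two subdivisions of a tile have a common refinement, so isomorphisms can be composed and inverted. We identify tilings for which the identity is an isomorphism, and take the $\tau_i$ to preserve orientation. The plane is tiled by unit squares. Polygonal embeddings preserve length and area.

An *arc* is a simple path made of finitely many rational segments in tiles. A *rational circle* is a simple closed curve of the same kind. After subdividing tiles, each of the following operations yields a polygonal surface:

- passing to a subsurface bounded by rational circles;
- cutting along an arc that meets the boundary at most in its endpoints;
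- gluing boundary arcs or components by a length-preserving, orientation-reversing map, provided the quotient is a surface.

An isomorphism that respects the gluing maps descends to the glued surfaces. An oriented broken line in $\mathbb R^2$ is *left-turning* if it turns left or goes straight at each vertex.

**Lemma 2.2.**

1. *Two distinct boundary points of a connected polygonal surface are joined through the interior by arcs of every sufficiently large length.*
2. *Let $p\in\mathbb R^2$ and $0\neq u\in\mathbb Z^2$, and let $N$ be an open set containing $p+su$ for all small $s>0$. There are left-turning arcs of every positive length that leave $p$ in the direction $u$ and otherwise lie in $N$. The same holds for right-turning arcs.*

*Proof.* (1) The interior points that can be reached from a given boundary point by a rational broken line through the interior form a non-empty, open and closed subset of the interior. So the two points are joined by a broken line, and deleting loops gives an arc. To lengthen it by $t$, take a short piece in the interior of a tile, after a small detour if necessary. Choose coordinates making this piece horizontal and replace it by a comb with $m$ rectangular teeth of height $t/2m$, with $m$ large.

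(2) We may assume $p=0$ and $u=(1,0)$. Take a small rectangle in $N$, near $p$, whose bottom side lies on the positive axis. Follow the axis to its lower right corner. Then spiral counterclockwise inside it along horizontal and vertical segments, approaching the boundary of a smaller rectangle. This path has infinite length and can be stopped at any length. Its mirror image gives the last assertion. ∎

### 2.2 Collars

**Lemma 2.3.** *Let $C$ be a compact boundary component of a polygonal surface $X$. Every orientation- and length-preserving homeomorphism of $C$ extends to an automorphism of $X$ supported near $C$.*

*Proof.* Parametrize $C$ by length, so that $C=\mathbb R/L\mathbb Z$. We first extend this to an isomorphism between a neighborhood of $C$ and $\mathbb R/L\mathbb Z\times[0,\varepsilon]$.

Choose a finite set $F\subset C$ such that each point of $C\smallsetminus F$ lies in just one tile and is not a vertex of it. Near $p\in F$, the surface is a chain of rational sectors. Subdivide these into $k\ge2$ sectors, each spanned by a basis of $\mathbb Z^2$. The vectors
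$$(1,0),\ (k-2,1),\ (k-3,1),\ \dots,\ (0,1),\ (-1,0)$$
divide the upper half-plane into $k$ such sectors too. Matching the generators defines the required isomorphism near $p$.

Between consecutive points of $F$, the circle $C$ runs along an edge of one tile. Choose coordinates in which this tile lies in $\{y\ge0\}$ and $x$ restricts to the parameter of $C$. Along the edge, near its two ends, the maps already defined equal $T^a$ and $T^b$, where $T(x,y)=(x-y,y)$ and $a,b\in\mathbb Z$.

Let $G$ be the automorphism of the upper half-plane that is linear on consecutive sectors and sends
$$(1,0),(1,1),(0,1),(-1,1),(-1,0)\quad\text{to}\quad(1,0),(0,1),(-1,2),(-1,1),(-1,0).$$
It fixes the horizontal axis, is the identity near the negative half-axis, and equals $T$ near the positive half-axis. Center $G$ at an intermediate point of the edge. Then $T^aG^{b-a}$ interpolates between the two given maps. We obtain a map defined near $C$ that is injective on $C$ and a local isomorphism at each point of $C$. By compactness it is an isomorphism between neighborhoods.

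The given homeomorphism is $x\mapsto x+t$ for some $t\ge0$. For an integer $m>t/\varepsilon$, it is extended by
$$(x,y)\mapsto\big(x+\max(t-my,0),\,y\big).\qquad∎$$

### 2.3 Tensor area

Let $\mathcal S=\operatorname{Sym}^2_{\mathbb Q}\mathbb R$, with product written $a\odot b$, and define $\operatorname{ev}\colon\mathcal S\to\mathbb R$ by $\operatorname{ev}(a\odot b)=ab$. For $v,w\in\mathbb R^2$ put $\langle v,w\rangle=v_1\odot w_2-v_2\odot w_1$.

**Definition 2.4.** The *tensor area* of a tile $P$ with vertices $p_1,\dots,p_k,p_{k+1}=p_1$ in counterclockwise order is
$$\mathbf A(P)=\tfrac12\sum_i\langle p_i,p_{i+1}\rangle\in\mathcal S.$$
The tensor area of a compact polygonal surface is the sum of those of its tiles.

Thus $\operatorname{ev}\mathbf A(X)=\operatorname{area}X$, and the rectangle $R(a,b)=[0,a]\times[0,b]$ has tensor area $a\odot b$.

**Lemma 2.5.** *Tensor area is preserved by polygonal homeomorphisms, by cutting and by gluing.*

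*Proof.* The pairing is biadditive and alternating, and $\langle Av,Aw\rangle=\det A\,\langle v,w\rangle$ for $A\in\mathrm{GL}(2;\mathbb Z)$. Hence $\mathbf A(P)$ is invariant under $\mathrm{AGL}(2;\mathbb Z)$. If $p,q,r$ lie on a rational line, then
$$\langle p,q\rangle+\langle q,r\rangle-\langle p,r\rangle=\langle q-p,r-q\rangle=0,$$
because $\langle su,tu\rangle=0$ for $u\in\mathbb Z^2$. So vertices may be inserted in edges without changing the sum. In a subdivision of a tile the contributions of the interior edges then cancel. Cutting and gluing do not change the tiles. ∎

For a finite-dimensional $\mathbb Q$-subspace $V\subset\mathbb R$, write $V^*=\operatorname{Hom}_{\mathbb Q}(V,\mathbb Q)$. It is dense in $V^*_{\mathbb R}=\operatorname{Hom}_{\mathbb Q}(V,\mathbb R)$, which contains the inclusion $\iota$. An element $\theta\in\operatorname{Sym}^2V$ is a symmetric bilinear form on these spaces, determined by $(a\odot b)(\lambda,\lambda)=\lambda(a)\lambda(b)$. In particular $\theta(\iota,\iota)=\operatorname{ev}\theta$.

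**Lemma 2.6.**

1. *Finitely many positive real numbers can be written as combinations, with positive integer coefficients, of one set of $\mathbb Q$-independent positive numbers.*
2. *If $\operatorname{ev}\theta>0$, then $\theta$ is a finite sum of terms $a\odot b$ with $a,b>0$.*

*Proof.* Choose $V$ containing the given numbers $t_j$, or such that $\theta\in\operatorname{Sym}^2V$. By density, $V^*$ has a basis $\lambda_1,\dots,\lambda_k$ whose members are arbitrarily close to $\iota$ and whose positive cone contains $\iota$ in its interior. The dual basis $e_1,\dots,e_k$ consists of positive numbers, since $\iota=\sum e_i\lambda_i$. By continuity, the rational coefficients in
$$t_j=\sum_i\lambda_i(t_j)e_i,\qquad\theta=\sum_{i,l}\theta(\lambda_i,\lambda_l)\,e_i\odot e_l$$
are positive. For (1), divide the $e_i$ by a common denominator. ∎

## 3 Classification of compact planar polygonal surfaces

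Surfaces with equal tensor area can be cut into the same pieces. The task of this section is to turn such a dissection into a homeomorphism. To that end we organize discs into a semigroup that does not see how the pieces are assembled.

### 3.1 Folding

Let $D$ be a polygonal disc of perimeter $L$, and let $0<s<L$. Choose a boundary arc of length $L-s$ and glue its two halves together by the reflection in its midpoint. The result is a disc $F_s(D)$ of perimeter $s$, called a *fold* of $D$.

By Lemma 2.3, the isomorphism class of $F_s(D)$ depends only on $s$ and the isomorphism class of $D$. Folding further at the same place gives $F_{s'}(F_s(D))\cong F_{s'}(D)$ for $s'<s$. Conversely, $D$ is recovered by cutting $F_s(D)$ along a *slit*, meaning an arc that meets the boundary in exactly one of its endpoints.

Write $D\sim D'$ if $F_s(D)\cong F_s(D')$ for all small $s$, and let $[D]$ be the equivalence class of $D$. Folding and cutting along slits preserve $[D]$.

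**Lemma 3.1.** *If $D_1\sim D_2$ and both have perimeter $L$, then $D_1\cong D_2$.*

*Proof.* Let $E\cong F_s(D_1)\cong F_s(D_2)$. Then $D_i$ is isomorphic to $E$ cut along a slit $\alpha_i$ of length $(L-s)/2$. By Lemma 2.2(2) there is a slit $\beta$ of the same length disjoint from $\alpha_1\cup\alpha_2$. Let $E_i$ be $E$ cut along both $\alpha_i$ and $\beta$. Closing either slit is a fold of $E_i$ to perimeter $L$. Hence $D_i$ is isomorphic to $E$ cut along $\beta$, for both values of $i$. ∎

Given discs $D,D'$ and a positive $t$ smaller than both perimeters, let $D\natural_tD'$ be the disc obtained by gluing them along boundary arcs of length $t$. By Lemma 2.3 the position of the arcs is immaterial. If $t<t'$, then $D\natural_{t'}D'$ is a fold of $D\natural_tD'$. If $t<s$, then $F_s(D)\natural_tD'$ is also a fold of $D\natural_tD'$. Therefore
$$[D]+[D']:=[D\natural_tD']$$
is well defined. It is commutative. It is also associative, as one sees by gluing two discs to disjoint arcs of a third.

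**Lemma 3.2.**

1. *If a disc $D$ has tiles $P_1,\dots,P_n$, then $[D]=[P_1]+\dots+[P_n]$.*
2. *If two discs have the same tensor area, their classes are equal.*

*Proof.* (1) The boundaries of the tiles form a finite connected graph containing $\partial D$. If it has a vertex in $\operatorname{Int}D$, then one of its edges joins a boundary vertex to an interior vertex. Cutting along that edge preserves $[D]$ and the tiles, and lowers the number of interior vertices. So we may assume that all vertices lie on $\partial D$. If $n>1$, some edge is not contained in $\partial D$. It splits $D$ into two discs with fewer tiles, whose classes add up to $[D]$. The claim follows by induction.

(2) We first show that the class of a tile is a sum of classes of rectangles. Vertical lines through the vertices divide a tile into triangles and trapezoids with two vertical sides. A sufficiently narrow vertical strip of such a trapezoid consists of a rectangle and at most two triangles, all with rational edges. It remains to treat triangles.

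The edge vectors of a triangle with rational edges sum to zero, so their lengths have rational ratios. The triangle is thus a translate of a dilated lattice triangle. Triangulating the lattice triangle with all its lattice points, we decompose the original into copies of
$$\Delta_t=\{x,y\ge0,\ x+y\le t\}$$
for some $t$. Finally, $\Delta_t$ consists of a square of side $t/2$ and two copies of $\Delta_{t/2}$, and two such copies form another square. By (1), $[\Delta_t]=2[R(t/2,t/2)]$.

Now write the classes of both discs as sums of classes of rectangles, and apply Lemma 2.6(1) to all the side lengths. By (1), $[R(a,b)]$ is additive in $a$ and in $b$, and it is symmetric. So each class takes the form $\sum_{i\le j}n_{ij}[R(e_i,e_j)]$, with the same independent numbers $e_i$. The corresponding tensor area is $\sum_{i\le j}n_{ij}\,e_i\odot e_j$, which determines the $n_{ij}$. ∎

### 3.2 Existence and uniqueness

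**Theorem 3.3.**

1. *Let $X,Y$ be compact connected planar polygonal surfaces. An orientation- and length-preserving homeomorphism $g\colon\partial X\to\partial Y$ extends to an isomorphism if and only if $\mathbf A(X)=\mathbf A(Y)$.*
2. *Given $L_0,\dots,L_k>0$ and $\theta\in\mathcal S$ with $\operatorname{ev}\theta>0$, there is such a surface with tensor area $\theta$ and boundary components of lengths $L_0,\dots,L_k$.*

*Proof.* (1) Necessity is Lemma 2.5. For sufficiency, we use induction on the number of boundary components. If there is one, Lemmas 3.2 and 3.1 give an isomorphism, and Lemma 2.3 corrects its boundary values.

Otherwise, choose points $p,q$ on different components of $\partial X$. By Lemma 2.2(1), there are arcs of equal length joining $p$ to $q$ in $X$ and $g(p)$ to $g(q)$ in $Y$. Cut along them. The new surfaces are connected and planar, have equal tensor area, and have one boundary component fewer. Extend $g$ to the banks of the cuts by length, matching left bank with left bank and right with right. By induction this map extends to an isomorphism, which descends to $X\to Y$.

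(2) By Lemma 2.6(2), gluing rectangles gives a disc with tensor area $\theta$. Cut it along a long slit and fold it to perimeter $L_0$. Then cut along disjoint interior arcs of lengths $L_1/2,\dots,L_k/2$. ∎

### 3.3 Delzant representatives

We use the following standard facts on toric surfaces (cf. Fulton [3, Sections 2.5, 3.4 and 5.3]). Consider a smooth complete fan in the plane with primitive generators $n_1,\dots,n_N$. Let $H$ be the second rational cohomology group of its toric surface, $D_i\in H$ the classes of the invariant curves, and $c=\sum D_i$.

- The $D_i$ span $H$. The intersection form is equivalent over $\mathbb Q$ to $x_0^2-x_1^2-\dots-x_{N-3}^2$, and $c^2=12-N$.
- The ample classes form a non-empty open convex cone in $H\otimes\mathbb R$. If $h=\sum a_iD_i$ is ample, then $P_a=\{x: n_i\cdot x\ge-a_i\text{ for all }i\}$ is a Delzant polygon with area $h^2/2$ and perimeter $c\cdot h$. Its vertices are integer linear functions of $a$.
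- A tile whose normal fan is refined by the given fan defines a class in the closure of the ample cone, and the same formulas give its area and perimeter.

The area formula is an identity between rational quadratic forms in $a$. Hence, for ample $h$,
$$2\mathbf A(P_a)=\sum_{i,j}(D_i\cdot D_j)\,a_i\odot a_j.\tag{3.1}$$

**Proposition 3.4.** *Let $D$ be a polygonal disc with perimeter $L$ and tensor area $\theta$. Suppose that $V\subset\mathbb R$ is a $\mathbb Q$-subspace of finite dimension $d$ such that $L\in V$, $\theta\in\operatorname{Sym}^2V$, and $\theta$ is non-degenerate of signature $(1,d-1)$ on $V^*$. Then $D$ is isomorphic to a Delzant polygon.*

*Proof.* By Theorem 3.3 it suffices to find a Delzant polygon with perimeter $L$ and tensor area $\theta$. Put $q=2\theta$ and define $\kappa\in V^*$ by $q(\kappa,\lambda)=\lambda(L)$ for all $\lambda$.

*Step 1: matching area and perimeter.* The ratio $(\text{perimeter})^2/\text{area}$ equals $16/m$ for the parallelogram spanned by $(1,0)$ and $(1,m)$, and $(2m+2)^2/m$ for $R(1,m)$. For a large integer $m$ these values lie on opposite sides of $L^2/\operatorname{ev}\theta$. Choose a smooth fan refining both normal fans, with
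$$N>12,\qquad N>12-q(\kappa,\kappa),\qquad N\ge4d+4.$$
By the intermediate value theorem and rescaling, there is an ample class $h$ with $h^2=q(\iota,\iota)$ and $c\cdot h=L$.

*Step 2: an isometric embedding.* Form the orthogonal sum $V^*\oplus\mathbb Qz$ with $z^2=12-N-q(\kappa,\kappa)<0$. It has a diagonal form with one positive and $d$ negative entries. The form $x_0^2-x_1^2$ represents every rational number, and every positive rational number is a sum of four rational squares. So this space embeds isometrically in $H$.

Recall that two vectors $v,w$ with the same non-zero square are related by at most two reflections. Indeed, one reflects in $v-w$ if it is not isotropic, and otherwise in $v+w$ and then in $w$. We may therefore assume that $\kappa+z$ is sent to $c$. Restricting to $V^*$ gives a linear map $\phi\colon V^*\to H$ with
$$\phi(\lambda)^2=q(\lambda,\lambda),\qquad c\cdot\phi(\lambda)=\lambda(L).\tag{3.2}$$

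*Step 3: making $\phi(\iota)$ ample.* The classes $\phi(\iota)$ and $h$ have the same positive square and the same product with $c$. As $c^2<0$, their projections to $c^\perp$ have the same positive square. So at most two reflections in real non-isotropic vectors of $c^\perp$ carry $\phi(\iota)$ to $h$. Replace these vectors by nearby rational vectors of $c^\perp$ and compose $\phi$ with the resulting reflections. Then (3.2) still holds and $\phi(\iota)$ is ample.

Since the $D_i$ span $H$, we can write $\phi(\lambda)=\sum\lambda(a_i)D_i$ with $a_i\in V$. Then $\phi(\iota)=\sum a_iD_i$. By (3.1) and (3.2), the Delzant polygon $P_a$ has tensor area $\theta$ and perimeter $L$. ∎

# Part II. Faithful almost-toric systems

## 4 The moment map image as a polygonal surface

This section first treats cartographic pairs with arbitrary cut locus. It then constructs the tilings used to define polygonal cartographic homeomorphisms.

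### 4.1 Cartographic pairs in arbitrary dimension

**Proposition 4.1.** *Every faithful integrable system with $n$ degrees of freedom has a cartographic pair $(f,S)$ with $f(B)=B$.*

*Proof.* The set $B_{\rm reg}$ of regular values in $B$ is open in $\mathbb R^n$ and dense in $B$, and it has a $\mathbb Z$-affine structure [6, Sections 2.3 and 2.6]. Let $O_1,O_2,\dots$ be a basis of non-empty open subsets of $B_{\rm reg}$. Starting from $f_0=\mathrm{id}$ and $E_0=\varnothing$, we construct diffeomorphisms $f_k$ of $\mathbb R^n$ supported in $B_{\rm reg}$, and increasing finite unions of closed balls $E_k\subset B_{\rm reg}$. They will be such that $f_k$ is $\mathbb Z$-affine on $\operatorname{Int}E_k$, and $\operatorname{Int}E_k$ meets $O_k$.

If $O_k$ meets $E_{k-1}$, change nothing. Otherwise, choose an open ball $W\subset O_k$, with center $p$, such that $W$ and $f_{k-1}(W)$ have diameter less than $2^{-k}$. Take an orientation-preserving $\mathbb Z$-affine chart $\chi$ with $\chi(p)=f_{k-1}(p)$. By the disc theorem, the germ of $f_{k-1}^{-1}\chi$ at $p$ extends to a diffeomorphism $h$ supported in $W$. Put $f_k=f_{k-1}h$, and add to $E_{k-1}$ a small ball about $p$ on which $f_k=\chi$.

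Both $f_k$ and $f_k^{-1}$ converge uniformly, so $f=\lim f_k$ is a homeomorphism. It fixes the complement of $B_{\rm reg}$ and agrees with $f_k$ on $E_k$. Take $S=\bigcup_k\operatorname{Int}E_k$. ∎

### 4.2 Adapted tilings

From now on $(M,\omega,\Phi)$ is a faithful almost-toric system. By [6, Section 3.3], $B$ is a connected surface with corners, and $\partial B$ is the set of elliptic values. The focus-focus values lie in $\operatorname{Int}B$ and form a closed discrete subset of $B$. Their complement $B_{\rm wt}$ is a $\mathbb Z$-affine manifold with corners, over which the system is locally toric. The volume of $\Phi^{-1}(E)$ is $4\pi^2$ times the affine area of $E$.

We also need the known form of the actions near a focus-focus value $c$ of multiplicity $r$ (cf. Vũ Ngọc [20] for $r=1$, and Pelayo and Tang [13, Section 3] and [11, Section 2.2] in general). There are smooth coordinates $(x,y)$ centered at $c$, a smooth function $\sigma$, and local diffeomorphisms $E_j=x+iy_j(x,y)$ with $E_j(0)=0$ and $\partial_yy_j>0$, with the following property. The function $x$ and any local branch of
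$$I=\sigma-\frac1{2\pi}\sum_{j=1}^r\operatorname{Im}(E_j\log E_j-E_j)\tag{4.1}$$
are $\mathbb Z$-affine coordinates on a punctured neighborhood of $c$.

**Lemma 4.2.** *There is a topological chart $\chi_c$ centered at $c$ whose restriction to each of the closed halves $\{\pm x\ge0\}$ agrees, near every point other than $c$, with a $\mathbb Z$-affine chart. Its first component is $x$.*

*Proof.* In (4.1), cut the logarithm along the positive imaginary axis, and put $\chi_c=(x,I)$. Two branches of $I$ differ by an integer multiple of $x$, which vanishes on the cut. So $I$ is continuous across the cut, and it is clearly continuous at $c$. Moreover
$$\partial_yI=\partial_y\sigma-\frac1{2\pi}\sum_j\partial_yy_j\,\log|E_j|$$
is positive near $c$. Thus $\chi_c$ is injective near $c$, and it is a chart by invariance of domain. ∎

Choose these charts with disjoint domains. An embedded tile $\tau\colon P\to B$ is *adapted* if, up to $\mathrm{AGL}(2;\mathbb Z)$, the map $\tau^{-1}$ is a restriction of a $\mathbb Z$-affine chart, or a restriction of some $\chi_c$ to a subset of one of its two halves.

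**Proposition 4.3.** *The surface $B$ has a tiling by adapted tiles. Any two such tilings define the same polygonal surface.*

*Proof.* Each point has arbitrarily small neighborhoods that are unions of at most two adapted tiles. So $B$ has a locally finite cover by adapted tiles $\tau_i(P_i)$, $i=1,2,\dots$. By Lemma 4.2, all transition maps are locally piecewise in $\mathrm{AGL}(2;\mathbb Z)$, with rational break lines. By compactness, $\tau_i^{-1}(\tau_j(P_j))$ is a finite union of tiles, rational segments and points, on each of which $\tau_j^{-1}\tau_i$ is given by an element of $\mathrm{AGL}(2;\mathbb Z)$.

Subdivide $P_i$ along the lines supporting these sets for $j<i$, and discard the pieces covered by earlier tiles. This gives a tiling. The same description of the overlaps proves the second claim. ∎

The choice of $\chi_c$ is immaterial. Indeed, $x$ generates the local circle action, which is unique up to sign [6, Section 3.2], so two choices differ on each half by an element of $\mathrm{AGL}(2;\mathbb Z)$.

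**Definition 4.4.** A *polygonal cartographic homeomorphism* is a polygonal embedding $f\colon B\to\mathbb R^2$.

Given such a map, subdivide the tiling so that $f$ is affine on each tile, and let $S$ be the union of the open tiles. Then $(f,S)$ is a cartographic pair. Its cut locus is a locally finite graph with rational edges, and is finite if $M$ is compact.

## 5 Cartographic images of compact systems

Throughout this section $M$ is compact. Then $\mathbf A(B)$ and the lengths of the components of $\partial B$ are invariants of the system. We describe all polygonal cartographic images and then find a convex one.

### 5.1 The set of images

**Theorem 5.1.** *A set $Y\subset\mathbb R^2$ is the image of a polygonal cartographic homeomorphism if and only if it is a compact connected surface bounded by rational circles, it has the same list of boundary lengths as $B$, and $\mathbf A(Y)=\mathbf A(B)$.*

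*Proof.* Necessity follows from Lemma 2.5. Sufficiency is Theorem 3.3(1), applied to the planar polygonal surface $B$. ∎

**Example 5.2.** Area cannot replace tensor area here. Consider the toric system on $S^2\times S^2$ whose image is the unit square, and let $r=1/\sqrt2$. The parallelogram spanned by $(1+r)(1,0)$ and $(1-r)(1,2)$ also has area $1$ and perimeter $4$. Its tensor area is $2(1\odot1-r\odot r)\ne1\odot1$, so it is not a polygonal cartographic image of this system.

### 5.2 Convex images

**Theorem 5.3.** *If $B$ is a disc, there is a polygonal cartographic homeomorphism from $B$ onto a Delzant polygon.*

Cuts that end on $\partial B$ can create corners, so the theorem does not assert that $M$ is toric. The proof compares the tensor area with the intersection form of $M$.

**Lemma 5.4.** *Let $L$ be the length of $\partial B$. There are an $\mathbb R$-linear map $\lambda\mapsto w_\lambda$ from $\operatorname{Hom}_{\mathbb Q}(\mathbb R,\mathbb R)$ to $H^2(M;\mathbb R)$ and a class $Z\in H_2(M;\mathbb R)$ such that*
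$$w_\lambda\cdot w_\lambda=8\pi^2\,\mathbf A(B)(\lambda,\lambda),\qquad w_\lambda(Z)=2\pi\lambda(L).$$

*Proof.* *Step 1: a vector-valued one-form.* Subdivide an adapted tiling barycentrically into a simplicial complex whose vertices include all corners and focus-focus values. The new edges need not be rational. Choose a smooth partition of unity $\{\rho_v\}$ subordinate to the open stars of the vertices. Let $\lambda$ act on $\mathbb R^2$ coordinatewise. This action commutes with $\mathrm{GL}(2;\mathbb Z)$.

On a triangle with vertices $v_0,v_1,v_2$, in the coordinates of its tile, put
$$u=\sum_i\rho_{v_i}\lambda(v_i),\qquad\beta=du=d\rho_{v_1}\otimes\lambda(v_1-v_0)+d\rho_{v_2}\otimes\lambda(v_2-v_0).$$
Near the vertices $\beta=0$. Near an interior point of the edge $v_0v_1$ we have $\beta=d\rho_{v_1}\otimes\lambda(v_1-v_0)$. This expression is the same from both sides of the edge, because the tile coordinates on each side extend to $\mathbb Z$-affine charts. So $\beta$ is a smooth $TB$-valued one-form on $B$, and its components $\beta^1,\beta^2$ in any $\mathbb Z$-affine chart are closed. Boundary edges are rational, so near them the values of $\beta$ are parallel to the boundary.

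*Step 2: a closed two-form.* Cover the support of $\beta$ by finitely many small $\mathbb Z$-affine charts $U_a$ that avoid the vertices and over which there are action-angle coordinates, with $\omega=dx^1\wedge d\vartheta_1+dx^2\wedge d\vartheta_2$. If $U_a$ meets $\partial B$, use the elliptic normal form on $T^*S^1\times\mathbb C$, in which $x^2=|z|^2/2$ and $\vartheta_2=\arg z$. On such a chart we may assume $\beta^2=0$. In all cases
$$\eta_a=\beta^1\wedge d\vartheta_1+\beta^2\wedge d\vartheta_2$$
is a smooth closed form on $\Phi^{-1}(U_a)$.

Under a change of chart, the angles transform by the inverse transpose matrix, up to functions on the base. So over regular values $\eta_a-\eta_b$ is pulled back from $B$. Patch the $\eta_a$ with a partition of unity on $B$ and extend by zero, obtaining a smooth form $\omega_\lambda$ on $M$. Locally over the regular values, either $\omega_\lambda$ and $\beta$ both vanish, or $\omega_\lambda=\eta_a+\Phi^*\nu$ for a two-form $\nu$ on the surface $B$. Hence $\omega_\lambda$ is closed, and
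$$\omega_\lambda^2=\frac{\beta^1\wedge\beta^2}{dx^1\wedge dx^2}\,\omega^2 .$$
All choices can be made independently of $\lambda$, so $w_\lambda=[\omega_\lambda]$ is linear in $\lambda$.

*Step 3: the integrals.* We have $\int_M\omega_\lambda^2=8\pi^2\int_B\beta^1\wedge\beta^2$. The map $u$ sends each edge $v_iv_j$ to the segment from $\lambda(v_i)$ to $\lambda(v_j)$. By Stokes' theorem, the integral over a triangle is $\frac12\sum\det(\lambda(v_i),\lambda(v_{i+1}))$. Summing over the triangles of a tile $P$ cancels the interior edges and leaves $\mathbf A(P)(\lambda,\lambda)$. This proves the first formula.

The set $\Phi^{-1}(\partial B)$ is a finite union of closed immersed symplectic surfaces. Let $Z$ be its class. Over a boundary edge with $v_1-v_0=(t,0)$ and $t>0$, the form $\omega_\lambda$ restricts to $\lambda(t)\,d\rho_{v_1}\wedge d\vartheta_1$, whose integral is $2\pi\lambda(t)$. Summing over the edges gives the second formula. ∎

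*Proof of Theorem 5.3.* By Leung and Symington [9, Table 1], a closed almost-toric four-manifold over a disc is diffeomorphic to $S^2\times S^2$ or to $\mathbb CP^2\#k\overline{\mathbb CP}{}^2$ for some $k\geq 0$. Hence $b^+(M)=1$.

Put $\theta=\mathbf A(B)$. Among the $\mathbb Q$-subspaces $V\subset\mathbb R$ with $L\in V$ and $\theta\in\operatorname{Sym}^2V$, choose one of minimal dimension. Extend elements of $V^*_{\mathbb R}$ to $\mathbb R$ by zero on a fixed complement of $V$. By Lemma 5.4, $\theta$ is positive definite on no plane in $V_{\mathbb R}^*$, while $\theta(\iota,\iota)>0$.

Suppose that $\lambda\in V^*$ lies in the radical of $\theta$, so that $\theta\in\operatorname{Sym}^2(\ker\lambda)$. Then $w_\lambda$ has square zero and is orthogonal to $w_\iota$, which has positive square. Since $b^+(M)=1$, it follows that $w_\lambda=0$, and hence that $\lambda(L)=0$. By minimality of $V$, $\lambda=0$. Thus $\theta$ is non-degenerate of signature $(1,\dim V-1)$, and Proposition 3.4 applies. ∎

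## 6 Existence of polygonal cartographic homeomorphisms

Compactness of $M$ is no longer assumed. We state the main theorems and prove that their conditions are necessary. We then construct the embeddings along an exhaustion, always leaving enough room for the part that remains to be embedded.

### 6.1 Statements and obstructions

**Theorem 6.1.** *For a faithful almost-toric system the following are equivalent.*

1. *There is a polygonal cartographic homeomorphism.*
2. *There is a cartographic pair $(f,S)$ such that $B\smallsetminus S$ has measure zero.*
3. *Condition* (V) *holds.*

**Theorem 6.2.** *A faithful almost-toric system has a polygonal cartographic homeomorphism with locally convex image if and only if one of the following holds:*

1. *$\partial B$ has no compact component and* (V) *holds;*
2. *$\partial B$ has exactly one compact component and $M$ has finite volume.*

**Corollary 6.3.** *If $B$ is simply connected, there is a polygonal cartographic homeomorphism with locally convex image.*

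*Proof.* Every simple closed curve in $B$ bounds a disc in $B$, so (V) holds. If $\partial B$ has a compact component, then $B$ is the disc that it bounds. In either case Theorem 6.2 applies. ∎

**Example 6.4.** The corollary applies to the complement of a regular fiber in an almost-toric K3 surface [6, Section 3.3], which has 24 focus-focus points. It also applies to the system with non-injective developing map in [6, Section 2.7].

On the other hand, let $M=(\mathbb R/\mathbb Z)\times\mathbb R\times\mathbb T^2$, with $\omega=dx\wedge d\vartheta_1+dy\wedge d\vartheta_2$ and $\Phi=e^y(\cos2\pi x,\sin2\pi x)$. This system is faithful and almost-toric, and (V) fails for the unit circle. It has cartographic pairs by Proposition 4.1, but the cut locus of each has positive measure.

*Proof of necessity in Theorems 6.1 and 6.2.* In Theorem 6.1, (1) implies (2) by the remark after Definition 4.4. Assume (2), and let $\gamma\subset\operatorname{Int}B$ be a simple closed curve. By invariance of domain, $f(B)$ meets both sides of $f(\gamma)$. So one of the two components $E$ of $B\smallsetminus\gamma$ has bounded image. Since $f|_S$ is injective and preserves area,
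$$\operatorname{area}E=\operatorname{area}f(E\cap S)<\infty.$$
This is (V).

Now let $f$ be polygonal with locally convex image, and let $C$ be a compact component of $\partial B$. The connected set $f(B\smallsetminus C)$ lies on one side of $f(C)$. If it lay outside, $f(B)$ would have an angle greater than $\pi$ at any extreme point of the convex hull of $f(C)$. So it lies inside, and $B$ has finite area. Two disjoint circles cannot each lie inside the other, so $C$ is the only compact component. ∎

### 6.2 Thickening and exhaustion

If $B$ is compact and satisfies condition (2) of Theorem 6.2, it is a disc and Theorem 5.3 applies. It remains to construct embeddings in two settings.

- **(I)** Condition (V) holds.
- **(II)** $B$ is non-compact, has finite area, and has exactly one compact boundary component $C_*$.

Attach an outer collar to each component of $\partial B$, except to $C_*$ in setting (II). For a circle of length $L$, use $\mathbb R/L\mathbb Z\times(-h,0]$. A non-compact component is parametrized by length by an open interval $\mathcal I$. For it, use $\{x\in\mathcal I,\ -h(x)<y\le0\}$ with $h$ positive and continuous, tiled by dyadic squares. Choose the heights so that the collars have finite total area.

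The result is a connected non-compact polygonal surface $X\supset B$. It is planar by the collar theorem. We call the non-compact components of $\partial B$ *lines*. They are oriented, disjoint and closed in $X$, and they form a locally finite family.

**Lemma 6.5.** *Every simple closed curve in $\operatorname{Int}X$ has a side of finite area.*

*Proof.* In setting (II), $X$ has finite area. In setting (I), a compactly supported homeomorphism of $X$ pushes the curve along the collars into $\operatorname{Int}B$. This changes each side only within a compact set. Now use (V) and the finiteness of the area of the collars. ∎

In setting (I), let $K_0$ be a square in the interior of a tile of $B$. In setting (II), let $K_0=C_*$.

**Lemma 6.6.** *There are compact connected subsurfaces $K_1,K_2,\dots$ of $X$, bounded by rational circles, such that for all $n\ge0$:*

1. *$K_{n+1}$ is a neighborhood of $K_n$, and $\bigcup K_n=X$;*
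2. *no component of $X\smallsetminus K_n$ is relatively compact;*
3. *each line either misses $K_n$ or meets it in one arc, which meets the frontier of $K_n$ exactly in its endpoints.*

*Proof.* Subdivide the tiling into a triangulation in which the lines are subcomplexes. Given $K_{n-1}$, take a finite connected subcomplex containing it and the $n$th tile. Only finitely many lines meet this subcomplex. For each of them, add the smallest subarc containing the intersection. A regular neighborhood of the resulting complex satisfies (3).

Replace each frontier edge of irrational slope by two rational segments very close to it, keeping its endpoints. Finally, add the relatively compact complementary components. These miss the lines, because each remaining piece of a line is a ray or a whole line and is not relatively compact. So (3) persists. ∎

Since $X$ is planar, each frontier circle $C$ of $K_n$ is the entire frontier of one component $X_C$ of $X\smallsetminus K_n$. By Lemma 6.5, at most one of these components has infinite area.

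### 6.3 Extending embeddings

Let $f_n\colon K_n\to\mathbb R^2$ be an orientation-preserving polygonal embedding. For a frontier circle $C$, let $U_C$ be the component of $\mathbb R^2\smallsetminus f_n(C)$ that misses $f_n(K_n)$. We call $f_n$ *admissible* if it satisfies two conditions.

- **(A1)** For every $C$, either $U_C$ is unbounded or $\operatorname{area}U_C>\operatorname{area}X_C$.
- **(A2)** For every line $\ell$ meeting $K_n$, the arc $f_n(\ell\cap K_n)$ can be prolonged at both ends, by segments entering the adjacent regions $U_C$, to a left-turning arc.

In setting (I), the coordinates of the tile containing $K_0$ give an admissible $f_0$.

In setting (II), let $L$ be the length of $C_*$. The parallelogram $\Pi$ spanned by $\frac L4(1,0)$ and $\frac L4(1,m)$ has perimeter $L$, and its area exceeds that of $X$ if the integer $m$ is large. Let $f_0\colon C_*\to\partial\Pi$ preserve orientation and length, and put $U_{C_*}=\operatorname{Int}\Pi$. Then (A1) holds and (A2) is vacuous, and we regard $f_0$ as admissible.

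**Proposition 6.7.** *Every admissible $f_n$ extends to an admissible $f_{n+1}$.*

*Proof.* The regions $U_C$ are disjoint, so each frontier circle $C$ of $K_n$ can be treated separately. The set $P=K_{n+1}\cap\overline{X_C}$ is a compact connected planar surface. Its boundary circles are $C,C_1,\dots,C_k$, where $k\ge1$ by Lemma 6.6(2), and
$$\operatorname{area}X_C=\operatorname{area}P+\sum_i\operatorname{area}X_{C_i}.$$

*Step 1: capping.* We construct compact connected planar surfaces $\widehat P\supset P$ and $Y\subset\overline{U_C}$ with the same tensor area.

Suppose that $U_C$ is bounded, and put $Y=\overline{U_C}$. By (A1) there are real numbers $a_i>\operatorname{area}X_{C_i}$ whose sum is $\operatorname{area}Y-\operatorname{area}P$. Set
$$\theta_i=1\odot a_i\quad(i\ge2),\qquad\theta_1=\mathbf A(Y)-\mathbf A(P)-\sum_{i\ge2}\theta_i.\tag{6.1}$$
Then $\operatorname{ev}\theta_i=a_i$ for all $i$. Using Theorem 3.3(2), cap each $C_i$ with a disc of tensor area $\theta_i$. This gives $\widehat P$.

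Suppose that $U_C$ is unbounded. Number the circles so that $X_{C_i}$ has finite area for $i\ge2$, and choose $a_i>\operatorname{area}X_{C_i}$ for these $i$. Let $Q$ be a square containing $f_n(K_n)$ in its interior, and put $Y=Q\cap\overline{U_C}$. Define $\theta_i$ by (6.1), taking $Q$ so large that $\operatorname{ev}\theta_1>0$. Cap $C_2,\dots,C_k$ as before. To $C_1$ attach an annulus of tensor area $\theta_1$ whose other boundary circle has the same length as $\partial Q$. This gives $\widehat P$.

*Step 2: placing the lines.* The lines meet $P$ in finitely many disjoint oriented arcs. By Lemma 6.6(3), each has at most one endpoint on $C$. Prolong them slightly into the attached discs or annulus at their other endpoints. We obtain disjoint arcs $\alpha_1,\dots,\alpha_r$ in $\widehat P$. Each lies in the interior, except possibly for one endpoint on $C$.

By Lemma 2.2(2), there are disjoint left-turning arcs $\beta_1,\dots,\beta_r$ in $Y$, with $\beta_j$ as long as $\alpha_j$, placed as follows. If $\alpha_j$ lies in the interior, so does $\beta_j$. If $\alpha_j$ begins or ends at $p\in C$, then $\beta_j$ correspondingly begins or ends at $f_n(p)$. In that case it follows the prolongation given by (A2) near $f_n(p)$, and otherwise lies in $\operatorname{Int}Y$.

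*Step 3: extension.* Cut $\widehat P$ along the $\alpha_j$ and $Y$ along the $\beta_j$. The resulting surfaces are connected and planar and have equal tensor area. Define an orientation- and length-preserving homeomorphism between their boundaries as follows. Use $f_n$ on $C$, and match the banks of $\alpha_j$ with the corresponding banks of $\beta_j$. In the unbounded case, send the remaining circle to $\partial Q$.

By Theorem 3.3(1) this homeomorphism extends to an isomorphism. The latter descends to an isomorphism $\widehat P\to Y$ that equals $f_n$ on $C$ and takes each $\alpha_j$ to $\beta_j$. Let $f_{n+1}|_P$ be its restriction.

If $C_i$ was capped with a disc, then $U_{C_i}$ is the interior of the image of that disc, and its area is $a_i$. Otherwise $U_{C_i}$ is unbounded. So (A1) holds. Condition (A2) holds because the $\beta_j$ are left-turning, continue the earlier arcs in a left-turning way, and extend beyond $f_{n+1}(P)$. ∎

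*Proof of sufficiency in Theorems 6.1 and 6.2.* By Proposition 6.7, there is a sequence of admissible maps $f_n$, each extending the previous one. Their union is a continuous injection $f\colon X\to\mathbb R^2$ that is polygonal on each tile. In setting (I) it is an open embedding, by invariance of domain. In setting (II) the same is true after gluing $\mathbb R^2\smallsetminus\operatorname{Int}\Pi$ to $X$ along $C_*$ and extending $f$ by the identity. In both settings $f|_B$ is a polygonal cartographic homeomorphism. Setting (I) thus completes the proof of Theorem 6.1.

The set $f(\operatorname{Int}B)$ is open. The image of each line is left-turning and has $f(B)$ on its left. So near each of its points, $f(B)$ is a sector of angle at most $\pi$. In setting (II), $f(B)$ coincides with the convex set $\Pi$ near $f(C_*)$. Hence $f(B)$ is locally convex in setting (II), and also in setting (I) when $\partial B$ has no compact component. Together with Theorem 5.3, this proves Theorem 6.2. ∎
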